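\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ahat}{\widehat{A}}
\newcommand{\Abar}{\overline{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\height}{ht}
\spnewtheorem{algorithm}[theorem]{Algorithm}{\bfseries}{\itshape}

\title{Polynomial-Time Point Finding for Elliptic Curves of Bounded Analytic Rank over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The $L$-function of an elliptic curve over a global function field of small characteristic can be computed in polynomial time, but it does not supply the rational points whose existence it predicts. We give a deterministic algorithm which lists all points of height at most $h$. For a fixed constant field and bounded analytic rank, it runs in time polynomial in $h$ and in the size of the equations. No conjecture is assumed.
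\end{abstract}

\section{Introduction}

It is much easier to predict the rank of an elliptic curve than to exhibit its rational points. The gap is especially wide over a function field with constant field $\F_q$. There the analytic rank can be computed in polynomial time for fixed $q$, by work of Lauder and Wan \cite{lauder-wan}, \cite{lauder}. On the other hand, a search for a point whose $x$-coordinate has degree $h$ takes time exponential in $h$, that is, in the length of the answer.

In this paper we close the gap for curves of bounded analytic rank. Let $E$ be an elliptic curve of analytic rank $r$ over a global function field $K$, and suppose that $K$ and $E$ are given by polynomials of degree at most $d$ over $\F_q$. We show (Theorem~\ref{main}) that all points of $E(K)$ of height at most $h$ can be listed deterministically using
\[
(qd)^{O(r+1)}\,h^{r+O(1)}
\]
bit operations. There is no hypothesis on the characteristic, the genus of $K$, the bad fibres, or the Tate--Shafarevich group. For fixed $q$ and analytic rank one, it follows that the Mordell--Weil group can be computed in time polynomial in the size of the input and the height of a generator (Corollary~\ref{generators}). To our knowledge, no such algorithm was known even for $K=\F_q(t)$.

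The method is to attach to each point a solution of a linear equation involving Frobenius and the Gauss--Manin connection. Integrating this solution gives the formal logarithm of the point, and a few $p$-adic digits of that logarithm determine many terms of the expansion of the point in characteristic $p$. The main work is to show that solving the linear equation to polynomial precision leaves a group of candidate logarithms with only $r$ generators.

Here is how the result relates to earlier work.

\begin{itemize}
\item \textit{Descent.}
A descent of fixed degree, such as the $p$-descent of Voloch \cite{voloch}, Ulmer \cite{ulmer:descent} and Broumas \cite{broumas}, divides the height of the points sought by a constant, so the final search remains exponential in $h$. Descents of any degree also produce coverings which come from the Tate--Shafarevich group and have no points. Such classes do not enter our list of candidates.

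\item \textit{Heegner points.}
In analytic rank one, points can be constructed from Drinfeld modular curves; see \cite{ulmer:analogies}, and \cite{petit} for explicit parametrizations. The genus of the modular curve is exponential in the degree of the conductor, and the construction does not give generators in higher rank.

\item \textit{Tate classes.}
Abbott, Kedlaya and Roe \cite{akr} and Costa and Sert\"oz \cite{costa-sertoz} use approximate Frobenius matrices to bound Picard numbers from above. The algorithm of Poonen, Testa and van Luijk \cite{ptv} finds the divisors themselves by enumeration. Over $\mathbb{C}$, Movasati and Sert\"oz \cite{movasati-sertoz} recover certain subvarieties from their periods. For elliptic surfaces over finite fields, our algorithm passes from the action of Frobenius to the equations of the sections.

\item \textit{Maps from curves to elliptic curves.}
If $E$ is constant and $K=\F_q(C)$, we obtain all morphisms $C\to E$ of degree at most $h/2$. Here $r$ is the rank of $\mathrm{Hom}(\mathrm{Jac}\,C,E)$, by Tate's isogeny theorem, and $C$ may have any genus. When $C$ has genus one, this is the problem of computing isogenies. Our last step, which lists candidates in a formal group and tests them for rationality, follows Couveignes' solution of that problem \cite{couveignes}. Points over $\Q$ have also been recovered from their $p$-adic logarithms, for instance in \cite{kurihara-pollack}.
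\end{itemize}

\section{Frobenius structures}\label{sec:frob}

We begin by fixing notation and stating the results from $p$-adic cohomology that we use. All implied constants are absolute and effective.

Let $k=\F_q$ with $q=p^a$, and let $d\ge2$. The field $K=k(t)[v]/(F)$ is given by an absolutely irreducible polynomial $F\in k[t,v]$ of degree at most $d$ in $t$, which is monic and separable of degree $e\le d$ in $v$. Every global function field has such a presentation. The curve $E$ is given by
\[
\cF(x,y)=y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6=0,
\]
where the $a_i\in k[t,v]$ have degree at most $d$ in $t$ and less than $e$ in $v$. The \emph{height} $\height(P)$ of $P\in E(K)$ is the degree of the polar divisor of $x(P)$, with $\height(O)=0$. The \emph{analytic rank} is $r=\ord_{T=1/q}L(E,T)$.

Let $W$ be the ring of Witt vectors of $k$. Lift $F$ and the $a_i$ to $W[t,v]$, keeping $F$ monic and introducing no new monomials. Let $\Delta$ be the discriminant of the lifted Weierstrass equation, let $\delta\in W[t]$ be the norm of $tF_v\Delta$ from $W[t,v]/(F)$, and put
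\[
A=W[t,v,1/\delta]/(F),\qquad \Abar=A/pA,\qquad U=\Spec\Abar .
\]
Then $A$ is \'etale over $W[t,t^{-1}]$, and $\cF$ defines an elliptic curve $\cE$ over $A$. Write $\Ahat$ for the $p$-adic completion of $A$, and $|\cdot|$ for the norm on $\Ahat\otimes\Q$ with unit ball $\Ahat$. On vectors we use the maximum norm.

Give $t$ weight $1$ and $v$ weight $d$, so that reduction modulo $F$ does not raise weights. Put $d_0=14d^3$. Since $tF_v\Delta$ has weight at most $14d^2$, the Cayley--Hamilton theorem shows that $\delta$, $\delta/t$, $\delta/F_v$ and $\delta/\Delta$ are polynomials of weight at most $d_0$.

\begin{definition}
For an integer $n\ge0$, let $A_n$ be the set of $\alpha/\delta^n\in A$ with $\alpha\in W[t,v]$ of weight at most $2nd_0$. For real $n$, put $A_n=A_{\lfloor n\rfloor}$. For $b\ge1$, put
\[
\cL(b)=\Bigl\{\sum_{j\ge0}p^j\alpha_j:\ \alpha_j\in A_{b(j+1)}\Bigr\}\subset\Ahat .
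\]
The union of the $\cL(b)$ is the weak completion $A^\dagger$ of $A$. Let $M=(A^\dagger)^2$ be the module of column vectors, and put $M_\Q=M\otimes\Q$.
\end{definition}

The $A_n$ form a multiplicative filtration of $A$ by free $W$-modules of rank $O((n+1)d^4)$, and $A_1$ contains $t^{\pm1}$, $v$, $F_v^{-1}$, $\Delta^{-1}$ and the $a_i$. By Gauss's lemma, $A_n\cap pA=pA_n$. Hence $\alpha\in\cL(b)$ if and only if $\alpha\in A_{bj}+p^j\Ahat$ for all $j\ge1$. We have $\cL(b)\cL(b')\subset\cL(b+b')$, and the criterion just given implies
\begin{equation}\label{division}
\Ahat\cap p^{-n}\cL(b)\subset\cL((n+1)b),\qquad
\cL(b)\cap p^{2n}\Ahat\subset p^n\cL(2b).
\end{equation}

Let $\theta=t\,d/dt$, and let $\sigma$ be the Frobenius lift on $\Ahat$ with $\sigma(t)=t^p$. Each element of $\Ahat$ is uniquely of the form $\sum_{i=0}^{p-1}t^i\sigma(\alpha_i)$, and Dwork's operator $\psi$ sends it to $\alpha_0$. We have $\theta\sigma=p\sigma\theta$ and $\psi\theta=p\theta\psi$.

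The module $H^1_{\mathrm{dR}}(\cE/A)$ is free on the classes of the invariant differential $\omega_0=dx/\cF_y$ and of $x\omega_0$. The next theorem collects the standard properties of its Gauss--Manin connection and Frobenius structure. See \cite{berthelot-ogus} for the crystalline statements, and \cite[Th\'eor\`eme~5]{berthelot:rigide} and \cite{berthelot:finitude} for overconvergence and the comparison with rigid cohomology.

\begin{theorem}\label{frob}
There are $2\times2$ matrices $\Gamma$ over $A$ and $\Phi$ over $A^\dagger$ with the following properties.
\begin{enumerate}
\item[(a)] We have $\theta\Phi+\Phi\Gamma=p\,\sigma(\Gamma)\Phi$, and the first row of $\Phi$ is divisible by $p$.
\item[(b)] Let $\Spec C\subset\cE$ be an affine open, and let $\omega=(\omega_0,\omega_1)^t$ be forms in $\Omega^1_{C/A}$ representing the two basis classes. For any derivation $\vartheta$ of $C$ extending $\theta$, the vector $\vartheta\omega-\Gamma\omega$ is exact over $C$. For any Frobenius lift $\phi$ on $C^\dagger$ extending $\sigma$, the vector $\phi\omega-\Phi\omega$ is exact both over $C^\dagger\otimes\Q$ and over the $p$-adic completion $\widehat C$.
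\item[(c)] The value of $\Phi$ at the Teichm\"uller lift of a closed point $\xi\in U$ is the matrix of the $p$-power Frobenius on the first crystalline cohomology of the fibre $E_\xi$.
\end{enumerate}
\end{theorem}

We define three operators on column vectors:
\[
\nabla=\theta-\Gamma,\qquad \nabla^\sigma=\theta-p\,\sigma(\Gamma),\qquad \Psi=\psi\circ\Phi .
\]
We also put $X_\lambda=1-\Psi/\lambda$ for $\lambda\in\{1,p\}$. From Theorem~\ref{frob}(a) we get
\begin{equation}\label{commute}
\nabla^\sigma\sigma=p\sigma\nabla,\qquad
\nabla^\sigma\Phi=\Phi\nabla,\qquad
\psi\,t^{-i}\,\nabla^\sigma=(i+p\nabla)\,\psi\,t^{-i}.
\end{equation}
In particular $\Psi\nabla=p\nabla\Psi$, or equivalently $X_p\nabla=\nabla X_1$. The following quantitative complement is proved in \S\ref{sec:growth}.

\begin{proposition}\label{growth}
There is an integer $\beta=(pd)^{O(1)}$ such that $\theta A_n\subset A_{n+\beta}$ for all $n$, the entries of $\Gamma$ lie in $A_\beta$, those of $\Phi$ lie in $\cL(\beta)$, and for all $b\ge1$,
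\[
\sigma\cL(b)\subset\cL(pb+\beta),\quad
\psi\cL(b)\subset\cL(b/2+\beta),\quad
\Psi\cL(b)^2\subset\cL(b/2+\beta)^2 .
\]
One can compute $\sigma(v)$, $\Gamma$ and $\Phi$ modulo $p^N$ in time $(qdN)^{O(1)}$.
\end{proposition}

Let $L(U,T)$ be the product of the Euler factors of $L(E,T)$ at the closed points of $U$. We need the trace formula \cite{monsky}, \cite[Appendix]{wan} and the Fredholm theory of \cite[\S\S5--7]{serre}.

\begin{theorem}[Dwork, Monsky]\label{trace}
The $W$-linear operator $\Psi^a$ on $M_\Q$ is nuclear, and
\[
L(U,T)=\det(1-T\Psi^a)/\det(1-qT\Psi^a).
\]
\end{theorem}

\begin{theorem}[Serre]\label{serre}
Let $\cB$ be a Banach space over $\Q_p$ whose nonzero norms lie in $p^\Z$. Let $\Psi$ be a completely continuous operator on $\cB$ which preserves the unit ball and has rank at most $\kappa$ on its reduction modulo $p$.
\begin{enumerate}
\item[(a)] The series $D(T)=\det(1-T\Psi)$ and $D(T)(1-T\Psi)^{-1}$ are entire, and in each of them the coefficient of $T^n$ has norm at most $p^{\kappa-n}$.
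\item[(b)] Suppose that $D$ vanishes to order $\nu\ge0$ at $1/\lambda\in\Q_p$. Then $\cB$ is the direct sum of two closed $\Psi$-stable subspaces, such that $1-\Psi/\lambda$ is nilpotent on the first and invertible on the second. The first has dimension $\nu$.
\end{enumerate}
\end{theorem}

\section{Explicit points on elliptic curves}\label{sec:points}

We now describe the algorithm and prove that it finds every point. The choice of working precision affects only the running time, and is discussed in Section~\ref{sec:prec}.

\subsection{Cocycles and their integrals}

\begin{definition}
For $w,\eta,f\in M_\Q$, put
\[
\partial w=(\nabla w,\ \sigma w-\Phi w),\qquad
\partial'(\eta,f)=\nabla^\sigma f-p\,\sigma\eta+\Phi\eta .
\]
A \emph{cocycle} is a pair $(\eta,f)\in M^2$ with $\partial'(\eta,f)=0$.
\end{definition}

By \eqref{commute}, we have $\partial'\partial=0$ and
\begin{equation}\label{psi defect}
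\psi\,\partial'(\eta,f)=p\,(\nabla\psi f-X_p\eta).
\end{equation}
This complex is an overconvergent relative of the syntomic complex used by Kato and Trihan \cite{kato-trihan}. We will not need its relation to Selmer groups.

Let $H\in\Abar$ be the reduction of the lower right entry of $\Phi$. A \emph{base point} is a closed point $\xi\in U$ such that $H(\xi)\ne0$; if $H=0$, any closed point is allowed. Fix a base point, with residue field $k'$, and put
\[
W'=W(k'),\qquad K'=W'[1/p],\qquad n_0=\#E_\xi(k').
\]
We also write $\xi$ for its Teichm\"uller lift, and put $s=t-t(\xi)$. Expansion at $\xi$ embeds $\Ahat$ in $W'[[s]]$ and $\Abar$ in $k'[[s]]$. It commutes with $\sigma$ if we set $\sigma(s)=t^p-t(\xi)^p$.

As in Coleman's theory \cite{coleman}, we use Frobenius to fix constants of integration.

\begin{definition}\label{integral}
For $\eta,f\in M_\Q$, let $I(\eta,f)$ be the vector $g\in K'[[s]]^2$ satisfying
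\[
\nabla g=\eta,\qquad \sigma(g(\xi))-\Phi(\xi)g(\xi)=f(\xi).
\]
Let $I_0(\eta,f)$ be its first component.
\end{definition}

\begin{lemma}\label{basic}
The vector $I(\eta,f)$ exists and is unique; in particular, $I$ is $\Q_p$-linear and $I(\partial w)=w$. Moreover, the following hold for $\eta,f,w\in M_\Q$.
\begin{enumerate}
\item[(a)] If $\eta,f\in p^mM$, then $n_0I(\eta,f)$ has integral coefficients modulo $s^m$.
\item[(b)] We have $|f|\le\max\{|\psi f|,|\nabla^\sigma f|\}$.
\item[(c)] We have $|n_0w|\le|\sigma w-\Phi w|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\gamma\in K'^2$ and that $\sigma\gamma-\Phi(\xi)\gamma$ is integral. Iterating $[k':\F_p]$ times shows that $(1-\Pi)\gamma$ is integral, where $\Pi$ is the matrix of the $k'$-linear Frobenius of $E_\xi$. Since $\det(1-\Pi)=n_0$, the vector $n_0\gamma$ is integral. It follows that the $\Q_p$-linear map $\sigma-\Phi(\xi)$ on $K'^2$ is injective, hence bijective. This determines $g(\xi)$.

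Since $t$ is a unit in $W'[[s]]$, the equation $\nabla g=\eta$ determines the other coefficients of $g$ recursively. For integral $\eta$ and $f$, the coefficient of $s^n$ has denominator dividing $n_0\,n!$. This gives (a).

For (b), suppose that $f\in M$ and that $\psi f\equiv\nabla^\sigma f\equiv0\pmod p$. Then $\theta f\equiv0$, so the entries of $f$ are $p$-th powers modulo $p$, and $f\equiv\sigma\psi f\equiv0$. The inequality follows by scaling.

For (c), suppose that $|\sigma w-\Phi w|\le1<|n_0w|$. Multiply $w$ by the power of $p$ that gives it norm $1$, and let $(w_0,w_1)^t\ne0$ be the reduction of the result. This vector is killed by $\sigma-\Phi$. It vanishes at $\xi$, since $n_0w(\xi)$ is integral by the first paragraph. By Theorem~\ref{frob}(a), we have $w_0^p=0$, and then $w_1^p=Hw_1$. Thus $H=w_1^{p-1}$ is nonzero and vanishes at $\xi$, contrary to the choice of $\xi$.
\qed
\end{proof}

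\subsection{The cocycle of a point}

Let $z=-x/y$, and let $\log_\cE$ and $\exp_\cE$ be the logarithm and exponential of the formal group of $\cE$ over $W'[[s]]$. Their coefficients in degree $n$ have denominators dividing $n$ and $n!$ respectively \cite[Chapter~IV, \S5]{silverman}.

In the next proposition, $\eta$ is a form of Manin's map \cite{manin}. The formula for $f$ is a version, over the base $A^\dagger$, of the linear system used in \cite{bbk} to compute Coleman integrals on a single curve.

\begin{proposition}\label{point}
Suppose that $P\in E(K)$ reduces to $O$ at $\xi$. Then there are a cocycle $(\eta,f)$ and a series $z_P\in sW'[[s]]$, lifting the expansion of $z(P)$, such that $I_0(\eta,f)=\log_\cE(z_P)$.
\end{proposition}

\begin{proof}
We may assume $P\ne O$. View $P$ and $O$ as sections over $U$. Their union is an affine curve with finite Picard group, because $\mathrm{Pic}(U)$ is finite and the two sections meet in a finite $k$-scheme. So a power of $\mathcal{O}(1)$ has a nowhere vanishing section on this union, and a high power of that section extends to a homogeneous form over $\Abar$. Lift the form to $A$. Its nonvanishing locus is an affine open $\Spec C\subset\cE$ whose reduction contains both sections. Choose $\omega$ on $C$ as in Theorem~\ref{frob}(b).

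We use the following lifting principle. Let $B$ be the weak completion of a finitely generated $W$-algebra, and let $J\subset B$ be an ideal. The pair $(B,pB)$ is Henselian \cite{etesse}, and hence so is $(B,pB\cap J)$. By \cite{elkik}, points of a smooth affine $B$-scheme over $B/pB$ and over $B/J$ which agree over $B/(pB+J)$ therefore come from a common point over $B$.

This gives a Frobenius lift $\phi$ on $C^\dagger$ extending $\sigma$. Taking for $J$ the kernel of evaluation at $\xi$, it also gives a lift $\widetilde P:C^\dagger\to A^\dagger$ of $P$ with $\widetilde P(\xi)=O$. The zero section is another such homomorphism, denoted $O$. Put $z_P=z(\widetilde P)\in sW'[[s]]$.

The completed local ring of $C$ at the origin of $E_\xi$ is $W'[[s,z]]$. Write $\omega=\sum_{n\ge1}c_nz^{n-1}dz$ with $c_n\in W'[[s]]^2$, and put $\Lambda=\sum c_nz^n/n$. This primitive is analytic on the open unit bidisc, so we may apply $\phi$, $\widetilde P$ and $O$ to it. Put
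\[
g=(\widetilde P-O)\Lambda\in K'[[s]]^2 .
\]
Then $g(\xi)=0$, and the first component of $g$ is $\log_\cE(z_P)$. It suffices to prove that $\eta=\nabla g$ and $f=\sigma g-\Phi g$ lie in $M$. Indeed, the first two identities in \eqref{commute} then show that $(\eta,f)$ is a cocycle, and $g=I(\eta,f)$ by definition. Note that $\widetilde P-O$ kills any function of $s$ alone.

Choose a derivation $\vartheta$ of $C$ extending $\theta$, and write $\vartheta\omega-\Gamma\omega=dR$ with $R\in C^2$. Then $\vartheta\Lambda-\Gamma\Lambda-R$ depends only on $s$. For $Q\in\{\widetilde P,O\}$, the map $\theta Q-Q\vartheta$ is an $A$-linear derivation $C\to A^\dagger$. Its value on $\Lambda$ is its contraction with $\omega$, which is a vector $\iota_Q\in M$. Hence
\[
\eta=(\widetilde P-O)R+\iota_{\widetilde P}-\iota_O\in M .
\]

Similarly, write $\phi\omega-\Phi\omega=dR'$. Then $\phi\Lambda-\Phi\Lambda-R'$ depends only on $s$, so
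\[
f=(\widetilde P-O)R'+\tau_{\widetilde P}-\tau_O,\qquad
\tau_Q=\sigma(Q\Lambda)-Q(\phi\Lambda).
\]
We may take $R'$ over either $C^\dagger\otimes\Q$ or $\widehat C$, and the formula shows that $(\widetilde P-O)R'$ is the same for both choices. So this term lies in $M_\Q\cap\Ahat^2=M$.

It remains to treat $\tau_Q$. The series $z_1=\sigma(Qz)$ and $z_0=Q(\phi z)$ are congruent modulo $p$, so $\tau_Q=\sum\sigma(c_n)(z_1^n-z_0^n)/n$ has integral coefficients. The homomorphisms $\sigma Q$ and $Q\phi$ both extend $\sigma$ and agree modulo $p$. By the lifting principle, they are the values at $T=1$ and $T=0$ of a homomorphism $C\to A[T]^\dagger$ which extends $\sigma$ and is independent of $T$ modulo $p$. Let $\sum w_nT^n\,dT$ be the pullback of $\omega$ along it, as a form relative to $A^\dagger$. The pullback of $\Lambda$ is analytic for $|s|<1$, $|T|\le1$, and has $T$-derivative $\sum w_nT^n$. Thus $\tau_Q=\sum w_n/(n+1)$. For some $b$, all $w_n$ lie in $\cL(b)^2$ and $w_n$ has valuation at least $n/b-1$. By \eqref{division}, the sum lies in $M_\Q$. As it has integral coefficients and $\Abar\to k'[[s]]$ is injective, it lies in $M$.
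\qed
\end{proof}

\subsection{Cocycles of bounded growth}

The preceding proof gives no control on the growth of $\eta$ and $f$. We can impose a bound afterwards, and it does not depend on the point.

\begin{proposition}\label{normalize}
There is an integer $b=(pd)^{O(1)}$ such that every cocycle is congruent modulo $\partial M$ to a cocycle in $\cL(b)^4$.
\end{proposition}

\begin{proof}
Let $(\eta,f)$ be a cocycle, and put $u=\psi f$. Subtracting $\partial(u+\Psi u+\dots+\Psi^{n-1}u)$ replaces $u$ by $\Psi^nu$. By Proposition~\ref{growth}, we may thus assume that $u\in\cL(3\beta)^2$.

By \eqref{psi defect}, we have $\eta=\nabla u+p^{-1}\Psi\eta$. Substituting this equation into itself gives
\[
\eta=\nabla(u+\Psi u)+p^{-2}\Psi^2\eta .
\]
The first term lies in $\cL(4\beta)^2$, so the second is integral. If $\eta\in\cL(b')^2$, then $\Psi^2\eta\in\cL(b'/4+3\beta/2)^2$, and \eqref{division} gives $\eta\in\cL(3b'/4+5\beta)^2$. Repeating this improvement, we find that $\eta\in\cL(21\beta)^2$.

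Finally, write $f=\sigma u+\sum_{i=1}^{p-1}t^i\sigma(u_i)$, where $u_i=\psi(t^{-i}f)$. Applying $\psi\,t^{-i}$ to the equation $\partial'(\eta,f)=0$ gives $(i+p\nabla)u_i=-\Psi(t^{-i}\eta)$. Hence
\[
u_i=-\sum_{j\ge0}i^{-j-1}(-p\nabla)^j\,\Psi(t^{-i}\eta).
\]
The operator $p\nabla$ preserves $\cL(b')^2$ for every $b'\ge\beta$. The required bound on $f$ now follows from Proposition~\ref{growth}.
\qed
\end{proof}

\subsection{Recovering the points}

Fix $b$ as in Proposition~\ref{normalize}. For integers $N\ge m\ge1$, define
\[
Z_N=\{(\eta,f)\in\cL(b)^4:\ \partial'(\eta,f)\in p^{2N}M\}.
\]
Let $S_{m,N}$ be the image of the map
\[
n_0I_0:\ Z_N\longrightarrow K'[[s]]\big/\bigl(W'[[s]]+s^mK'[[s]]\bigr).
\]
By Lemma~\ref{basic}(a), this map depends only on $(\eta,f)$ modulo $p^m$. So $S_{m,N}$ is a finite abelian $p$-group, and it can be computed as follows.

\begin{algorithm}[Candidate logarithms]\label{alg:logs}\;\\
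\textbf{Input:} $K$, $E$, a base point $\xi$, and integers $N\ge m\ge1$.\\
\textbf{Output:} The group $S_{m,N}$, as a direct sum of cyclic groups.
\begin{enumerate}
\item Compute $\sigma(v)$, $\Gamma$ and $\Phi$ modulo $p^{2N}$.
\item Modulo $p^{2N}$, the module $\cL(b)$ is the sum of the $p^jA_{b(j+1)}$ for $j<2N$. Evaluate $\partial'$ on the resulting $\Z_p$-module generators of $\cL(b)^4$, and find generators of its kernel modulo $p^{2N}$.
\item Compute $n_0I_0$ modulo $s^m$ on these generators from Definition~\ref{integral}. Decompose the group they generate using the Smith normal form.
\end{enumerate}
\end{algorithm}

For $l\ge0$, let $K_l\subset K$ be the $k$-span of the $t^iv^j$ with $0\le i\le l$ and $0\le j<e$.

\begin{algorithm}[Points of bounded height]\label{alg:points}\;\\
\textbf{Input:} $K$, $E$, and an integer $h\ge1$.\\
\textbf{Output:} All $P\in E(K)$ with $\height(P)\le h$.
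\begin{enumerate}
\item Find a base point $\xi$ of least degree by exhaustive search, and compute $n_0$. With $c$ as in Lemma~\ref{resolvent} below, put
\[
\mu=pn_0^2,\quad l=\mu^2(h+4d^2)+d^2,\quad m=2dl+1,\quad N=m+2c+2 .
\]
\item Compute $S_{m,N}$ and list its elements killed by $p^{\lfloor\log_pm\rfloor}$. For each of these which has a representative $\ell\in sK'[s]$, choose one and perform Steps 3 to 5.
\item Compute $\exp_\cE(p\ell)$ modulo $s^m$, and discard $\ell$ unless the result is integral. Substitute its reduction modulo $p$ into the power series for $1/x$ in terms of $z$, obtaining $\zeta\in k'[s]/(s^m)$.
\item Find a nonzero pair $(\alpha,\gamma)\in K_l^2$ with $\alpha\equiv\gamma\zeta\pmod{s^m}$. Discard $\ell$ if there is no such pair or if $\gamma=0$.
\item Find all $P\in E(K)$ with $1/x(\mu P)=\alpha/\gamma$. To do so, solve in $K$ a polynomial equation of degree at most $\mu^2$ for $x(P)$, and then a quadratic equation for $y(P)$.
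\item Return $O$ and those points found which have height at most $h$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{correct}
Algorithm~\ref{alg:points} returns every point of height at most $h$.
\end{proposition}

\begin{proof}
Let $P\ne O$ have height at most $h$. The point $P'=n_0P$ reduces to $O$ at $\xi$. Apply Propositions~\ref{point} and~\ref{normalize} to it. Since $I(\partial w)=w$ is integral for $w\in M$, the class of $n_0\log_\cE(z_{P'})$ belongs to $S_{m,N}$. It is killed by $p^{\lfloor\log_pm\rfloor}$, because $z_{P'}\in sW'[[s]]$.

So one of the series in Step 2 satisfies $\ell\equiv n_0\log_\cE(z_{P'})+w\pmod{s^m}$ with $w\in sW'[s]$. Modulo $s^m$, the series $\exp_\cE(p\ell)$ is the sum in the formal group of $[pn_0](z_{P'})$ and $\exp_\cE(pw)$. The latter is divisible by $p$, since $p^n/n!$ is for every $n\ge1$. Hence $\zeta$ is the expansion of $\zeta_P=1/x(\mu P)$, which is understood to be $0$ if $\mu P=O$.

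Write $(\cdot)_\infty$ for polar divisors. The poles of the $a_i$ are bounded by the divisor $d(t)_\infty+(e-1)(v)_\infty$, which has degree at most $2d^2$. The numerator and denominator of $x\circ[\mu]$ are isobaric polynomials of weight at most $2\mu^2$, when $x$ has weight $2$ and $a_i$ has weight $i$. Therefore $\deg(\zeta_P)_\infty\le\mu^2(h+4d^2)$.

It follows that $K_l$ and $\zeta_PK_l$ both lie in the Riemann--Roch space of the effective divisor
\[
l(t)_\infty+(e-1)(v)_\infty+(\zeta_P)_\infty .
\]
This divisor avoids $\xi$ and has degree at most $(e+1)l<m$. The space has dimension at most $(e+1)l+1<2\dim K_l$, so some nonzero pair in $K_l^2$ satisfies $\alpha=\gamma\zeta_P$. Conversely, a nonzero element of the space cannot vanish to order $m$ at $\xi$. Thus any pair found in Step 4 satisfies $\alpha=\gamma\zeta_P$, and so has $\gamma\ne0$. Step 5 then finds $P$.
\qed
\end{proof}

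\section{Precision and complexity}\label{sec:prec}

\subsection{Computing Frobenius}\label{sec:growth}

We use the Frobenius lift of Castryck, Denef and Vercauteren \cite{cdv} and the reduction procedure of Kedlaya \cite{kedlaya}. Reduction takes place only along the fibres, which is why we need no hypothesis on the singularities of $F$ or on the zeros of $\Delta$.

\begin{proof}[of Proposition~\ref{growth}]
Since $\theta v=-tF_t/F_v\in A_2$, we have $\theta A_n\subset A_{n+2}$. The Gauss--Manin connection is pulled back from the universal Weierstrass curve, so $\Gamma=\sum\theta(a_i)\Gamma_i$ for fixed matrices $\Gamma_i$ over $\Z[a_1,\dots,a_6,\Delta^{-1}]$. This proves the assertions about $\theta$ and $\Gamma$.

We will use the following form of Hensel's lemma. Let $R$ be a ring with a multiplicative filtration $(R_n)$, and let $c_0,c_1,\ldots\in R_n$ be finitely many elements. Then the equation $Y=pc_0+pc_1Y+\sum_{i\ge2}c_iY^i$ has a solution
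\begin{equation}\label{hensel}
Y=\sum_{j\ge0}p^{j+1}Y_j,\qquad Y_j\in R_{(2j+1)n}.
\end{equation}
To see this, treat $p$ as an indeterminate and compare coefficients. By induction, $Y_j$ is a polynomial of degree at most $2j+1$ in the $c_i$.

\emph{The operators $\sigma$ and $\psi$.} Write $\sigma\delta=\delta^p+p\delta_1$, with $\deg\delta_1\le pd_0$. Expand $\sigma(\delta)^{-n}$ in powers of $p\delta_1/\delta^p$, and $\delta^{-pn}$ in powers of $p\delta_1/\sigma(\delta)$. This shows that on $A^0=W[t,1/\delta]$, the operator $\sigma$ sends $A^0\cap A_n$ into $\sum_jp^jA_{p(n+j)}$, and $\psi$ sends $A^0\cap A_{pn}$ into $\sum_jp^jA_{n+j}$. So on the completion of $A^0$, they send $\cL(b)$ into $\cL(pb)$ and $\cL(b/2+1)$ respectively.

Put $\sigma(v)=v^p+F_v^{-p}Y$. The equation $F^\sigma(t^p,\sigma(v))=0$ has the form above, with $n=O(pd)$. Hence $\sigma(v^j)\in\cL(O(pd^2))$ for $j<e$, which gives the bound for $\sigma$.

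Let $\Theta$ be the matrix expressing the $\sigma(v^j)$ in the basis $(v^j)$, and let $G=(\Tr_{A/A^0}v^{i+j})$. Then $\sigma(G)=\Theta G\Theta^t$, so $\Theta^{-1}=G\Theta^t\sigma(G^{-1})$. Since $\det G$ divides $\delta$, the entries of $\Theta^{-1}$ lie in $\cL((pd)^{O(1)})$. The bound for $\psi$ now follows from
\[
\psi\Bigl(\sum_i\alpha_iv^i\Bigr)=\sum_{i,j}\psi\bigl(\alpha_i(\Theta^{-1})_{ij}\bigr)v^j .
\]

\emph{The matrix $\Phi$.} Write $\sigma a_i=a_i^p+pa_i'$. For the moment, treat the $a_i$ and $a_i'$ as indeterminates, and filter $R=\Z_p[a_i,a_i',\Delta^{-1},x,y]/(\cF)$ by total degree in the displayed generators. By smoothness, there are fixed polynomials $\alpha,\gamma$ over $\Z$ in $a_i,\Delta^{-1},x,y$ with $\alpha\cF_x+\gamma\cF_y=1$ in $R$. Set
\[
\phi(x)=x^p+\alpha^pY,\qquad \phi(y)=y^p+\gamma^pY .
\]
The equation $\cF^\sigma(\phi x,\phi y)=0$ has constant term congruent to $\cF^p$ and linear coefficient congruent to $(\alpha\cF_x+\gamma\cF_y)^p$ modulo $p$. So it is solved by \eqref{hensel} with $n=O(p)$. Now use $\omega_0=\gamma\,dx-\alpha\,dy$, $dx=\cF_y\omega_0$ and $dy=-\cF_x\omega_0$, and expand $\sigma(\Delta)^{-1}$ as a geometric series. We find that $\phi(\omega_0)$ and $\phi(x\omega_0)$ lie in $\sum_jp^jR_{O(p(j+1))}\,\omega_0$.

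Consider a form $x^iy^j\omega_0$ with a pole of order $n\ge2$ at $O$. Its expansion in $z$ has coefficients in $\Z[a_1,\dots,a_6]$ and zero residue. The polar part of its primitive becomes $p$-integral on multiplication by $p^{\lfloor\log_pn\rfloor}$. The monomials $x^i$ and $x^iy$ have leading coefficient $\pm1$ and realize every pole order at least $2$. Subtracting the differential of a combination of them therefore leaves a combination of $\omega_0$ and $x\omega_0$. All coefficients involved have $p$-adic denominator at most $n$, and by homogeneity they are polynomials of degree $O(n)$ in the $a_i$.

Apply this reduction term by term. The exact parts converge in $C^\dagger\otimes\Q$, where $C=A[x,y]/(\cF)$. The forms $\omega_0$ and $x\omega_0$ are independent in the Monsky--Washnitzer cohomology of each fibre, so the resulting matrix is $\Phi$. The $j$-th term loses at most $j/2+O(1)$ digits. Thus, for an absolute constant $c_0$,
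\[
p^{c_0}\Phi=\sum_{j\ge0}p^j\Phi_j,
\]
where the entries of $\Phi_j$ are polynomials over $\Z_p$ of degree $O(p(j+1))$ in $a_i,a_i',\Delta^{-1}$.

These eleven elements lie in $\cL(\beta_0)$ for some $\beta_0=(pd)^{O(1)}$. A product of $n$ elements of $\cL(\beta_0)$ lies in $\sum_ip^iA_{\beta_0(i+n)}$. So the entries of $p^{c_0}\Phi$, and by \eqref{division} those of $\Phi$, lie in $\cL(O(p\beta_0))$. The bound for $\Psi$ follows after enlarging $\beta$.

Modulo $p^N$, all of these constructions use polynomials of degree $(pdN)^{O(1)}$ in a bounded number of variables. This gives the running time.
\qed
\end{proof}

\subsection{Precision estimates}

The module $Z_N$ contains many approximate cocycles which have nothing to do with rational points. We now show that, once $N$ is polynomially large, they do not increase the number of generators of $S_{m,N}$ beyond $r$.

By Proposition~\ref{growth}, we can choose an integer $B=(pd)^{O(1)}$ with $B\ge\max\{b,4\beta\}$ such that $\psi\,\partial'$ maps $\cL(b)^4$ into $\cL(B/2)^2$. Let $\cB\subset M_\Q$ be the Banach space over $\Q_p$ with unit ball $\cL(B)^2$. Its norm $\|\cdot\|$ satisfies $|w|\le\|w\|$, and $\nabla$ is a bounded operator on $\cB$. For $\lambda\in\{1,p\}$, let $V_\lambda$ be the generalized kernel of $X_\lambda$ on $\cB$. Since $X_p\nabla=\nabla X_1$, we have $\nabla V_1\subset V_p$.

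\begin{lemma}\label{resolvent}
There is an integer $c=(qd)^{O(1)}$ for which the following hold.
\begin{enumerate}
\item[(a)] For $\lambda\in\{1,p\}$, there are a bounded projector $\pi_\lambda$ onto $V_\lambda$ and an operator $G_\lambda$ on $\cB$ with
\[
X_\lambda G_\lambda=G_\lambda X_\lambda=1-\pi_\lambda,\qquad G_\lambda V_\lambda=0,\qquad \|G_\lambda\|\le p^c .
\]
\item[(b)] For $w\in V_1$, we have $|w|\le p^c|\nabla w|$.
\item[(c)] The space $V_p/\nabla V_1$ has dimension $r$ over $\Q_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Psi\cL(B)^2\subset\cL(3B/4)^2$. For each $n\ge1$, splitting a sum $\sum p^j\alpha_j$ at $j=4n$ gives
\[
\cL(3B/4)\subset\bigl(A_{3Bn}\cap\cL(B)\bigr)+p^n\cL(B).
\]
So Theorem~\ref{serre} applies to $\Psi$ on $\cB$, with $\kappa=(qd)^{O(1)}$.

Every element of $M_\Q$ is carried into $\cB$ by a power of $\Psi$. Hence the generalized eigenspaces of $\Psi^a$ for nonzero eigenvalues are the same on $\cB$ as on $M_\Q$. After extending scalars from $\Q_p$ to $W[1/p]$, the space $\cB$ splits into $a$ summands which $\Psi$ permutes cyclically. Theorem~\ref{trace} therefore gives
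\[
D(T)=\det\nolimits_{\Q_p}(1-T\Psi\mid\cB)=\prod_{j\ge0}L(U,q^jT^a).
\]

We recall the standard facts about $L(U,T)$; see \cite{ulmer:parkcity}. It is a ratio of two polynomials in $1+T\Z[T]$ whose inverse roots have complex absolute value at most $q^{3/2}$, with equality for the denominator. Their degrees are $d^{O(1)}$, since this bounds the genus of $K$, the degree of the conductor, and the number of geometric points missing from $U$. The Euler factors omitted from $L(U,T)$ have inverse roots of absolute value $1$ or $q^{1/2}$, so $L(U,T)$ vanishes to order $r$ at $1/q$.

Put $T=(1-\varepsilon)/\lambda$. For $j\ge1$, the series $L(U,q^j(1-\varepsilon)^a)$ lies in $1+q^j\Z_p[[\varepsilon]]$. So, up to a unit of $\Z_p[[\varepsilon]]$, the series $D(T)$ equals
\[
\begin{cases}
L(U,(1-\varepsilon)^a)&\text{if }\lambda=1,\\
L(U,(1-\varepsilon)^a/q)\,L(U,(1-\varepsilon)^a)&\text{if }\lambda=p.
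\end{cases}
\]
Let $\gamma_\lambda\varepsilon^{\nu_\lambda}$ be the leading term of $D(T)$. Then
\begin{equation}\label{dims}
\dim V_\lambda=\nu_\lambda\le d^{O(1)},\qquad \nu_p=\nu_1+r .
\end{equation}
Both displayed functions are ratios of integer polynomials in $\varepsilon$ whose coefficients have $d^{O(1)}\log q$ bits. Hence the valuation of $\gamma_\lambda$ is at most $(qd)^{O(1)}$.

Let $\pi_\lambda$ be the projector given by Theorem~\ref{serre}(b). Let $G_\lambda$ be $0$ on $V_\lambda$ and $X_\lambda^{-1}$ on the complement. Consider the Laurent expansion of
\[
(1-T\Psi)^{-1}=\bigl(X_\lambda+\varepsilon(1-X_\lambda)\bigr)^{-1}.
\]
On the complement, it is a power series with constant term $X_\lambda^{-1}$. On $V_\lambda$, where $X_\lambda$ is nilpotent, it involves only negative powers of $\varepsilon$. So its constant term is $G_\lambda$. By Theorem~\ref{serre}(a), the coefficients of $D(T)$ and $D(T)(1-T\Psi)^{-1}$ as series in $\varepsilon$ have norm at most $p^\kappa$. Dividing the second series by the first gives
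\[
\|G_\lambda\|\le\bigl(p^\kappa/|\gamma_\lambda|\bigr)^{\nu_\lambda+1},
\]
which proves (a).

For $w\in M_\Q$, the vector $f=\sigma w-\Phi w$ satisfies $\psi f=X_1w$ and $\nabla^\sigma f=(p\sigma-\Phi)\nabla w$. By Lemma~\ref{basic}(b) and (c),
\[
|n_0w|\le\max\{|X_1w|,|\nabla w|\}.
\]
Now let $w\in V_1$, so that $X_1^{\nu_1}w=0$. Apply this inequality to $X_1^iw$ for $i=\nu_1-1,\dots,0$ in turn, noting that $|\nabla X_1^iw|=|X_p^i\nabla w|\le p^i|\nabla w|$. We obtain $|w|\le(p/|n_0|)^{\nu_1}|\nabla w|$.

If $H\ne0$, then $H$ has at most $(pd)^{O(1)}$ zeros, by Proposition~\ref{growth}. The Weil bound thus shows that a base point of least degree, as used in Algorithm~\ref{alg:points}, satisfies
\begin{equation}\label{small base}
\#k'\le(qd)^{O(1)},\qquad n_0\le(qd)^{O(1)}.
\end{equation}
Using such a base point proves (b). In particular $\nabla$ is injective on $V_1$, and (c) follows from \eqref{dims}.
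\qed
\end{proof}

\begin{proposition}\label{few}
If $N\ge m+2c+2$, then $S_{m,N}$ is generated by at most $r$ elements.
\end{proposition}

\begin{proof}
For $(\eta,f)\in Z_N$, put $u=\psi f$ and $w=G_1u$, and let $\chi(\eta,f)$ be the class of $\pi_p(\eta-\nabla w)$ in $V_p/\nabla V_1$. The map $\chi$ is $\Z_p$-linear. Its image is bounded, because $\eta$ and $u$ lie in the unit ball of $\cB$. By Lemma~\ref{resolvent}(c), the image is generated by at most $r$ elements. It thus suffices to show that the kernel of $\chi$ maps to zero in $S_{m,N}$.

Suppose that $\pi_p(\eta-\nabla w)=\nabla w_1$ with $w_1\in V_1$. Put
\[
w'=w+w_1,\qquad(\eta',f')=(\eta,f)-\partial w' .
\]
We will show that $\eta'$ and $f'$ are small. By \eqref{division}, the vector $\psi\,\partial'(\eta,f)$ lies in $p^N\cL(B)^2$. So $\|X_p\eta-\nabla u\|\le p^{1-N}$ by \eqref{psi defect}. We have $X_p\nabla w=\nabla u-\nabla\pi_1u$, and $G_p$ kills $\nabla\pi_1u\in V_p$. Therefore
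\[
\eta'=(1-\pi_p)(\eta-\nabla w)=G_pX_p(\eta-\nabla w)=G_p(X_p\eta-\nabla u),
\]
and $|\eta'|\le p^{c+1-N}$.

Next, $\partial'(\eta',f')=\partial'(\eta,f)$ has norm at most $p^{-2N}$. The definition of $\partial'$ and \eqref{psi defect} then give
\[
|\nabla^\sigma f'|\le p^{c+1-N},\qquad|\nabla\psi f'|\le p^{c+2-N}.
\]
The vector $\psi f'=u-X_1w'=\pi_1u-X_1w_1$ lies in $V_1$, so $|\psi f'|\le p^{2c+2-N}$ by Lemma~\ref{resolvent}(b). By Lemma~\ref{basic}(b), both $\eta'$ and $f'$ lie in $p^mM$.

In particular, $\sigma w'-\Phi w'=f-f'$ is integral. By Lemma~\ref{basic}(c), so is $n_0w'$. Finally, Lemma~\ref{basic}(a) shows that
\[
n_0I(\eta,f)=n_0w'+n_0I(\eta',f')
\]
is integral modulo $s^m$, as required.
\qed
\end{proof}

\begin{remark}
The algorithm works with two very different precisions. The linear system is solved to polynomially many $p$-adic digits, and nothing is enumerated at that stage. The enumeration involves only about $\log_pm$ digits in each of $r$ coordinates.
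\end{remark}

\subsection{Complexity analysis}

\begin{theorem}\label{main}
Let $E$ be an elliptic curve of analytic rank $r$ over a global function field $K$, presented as in Section~\ref{sec:frob}. Algorithm~\ref{alg:points} is deterministic, and lists all points of $E(K)$ of height at most $h$ using $(qd)^{O(r+1)}h^{r+O(1)}$ bit operations.
\end{theorem}

\begin{proof}
The output is correct by Proposition~\ref{correct}. By \eqref{small base}, Step 1 takes time $(qdh)^{O(1)}$, we have $\mu\le(qd)^{O(1)}$, and $l,m,N\le(qd)^{O(1)}h$.

By Proposition~\ref{growth}, Algorithm~\ref{alg:logs} consists of arithmetic with polynomials, and linear algebra modulo powers of $p$, in which all degrees, dimensions and precisions are $(qdh)^{O(1)}$. By Proposition~\ref{few}, at most $m^r$ candidates are listed in Step 2.

For each candidate, Step 3 is a power series computation requiring $O(m\log m)$ digits, and Step 4 is linear algebra over $k$. Step 5 requires the roots in $K$ of polynomials of size $(qdh)^{O(1)}$. These polynomials are nonzero, since $x\circ[\mu]$ is nonconstant. They can be factored deterministically in time polynomial in $p$ and the size of the input \cite{chistov}. The total cost is $m^r(qdh)^{O(1)}$.
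\qed
\end{proof}

The algorithm does not need to know $r$. To certify that the points found generate $E(K)$, we use the usual stopping rule, which requires equality of the algebraic and analytic ranks. This equality is known for $r\le1$ \cite{ulmer:analogies}, \cite{qiu} and for constant curves \cite{ulmer:parkcity}, so in those cases the next statement is unconditional.

\begin{corollary}\label{generators}
Suppose that $E(K)$ has rank $r$ and is generated by points of height at most $h_0$, where $h_0\ge1$. Then a generating set of $E(K)$ can be computed from $K$ and $E$ alone in time $(qdh_0)^{O(r+1)}$.
\end{corollary}

\begin{proof}
The function $L(U,T)$ is determined by the zeta functions of $U$ and of the affine surface $\cF=0$ over $U$. So $r$ can be computed in time $(qd)^{O(1)}$ by \cite{lauder-wan}. The canonical height $\hat h(P)=\lim4^{-n}\height(2^nP)$ differs from $\height(P)$ by at most $d^{O(1)}$ \cite{zimmer}. It can be computed exactly in polynomial time from Tate's algorithm and the formulas for local heights \cite{silverman:heights}.

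Run Algorithm~\ref{alg:points} for $h=1,2,4,\dots$. Each time, use the height pairing to extract a maximal independent subset greedily, and stop when this subset has $r$ elements $P_1,\dots,P_r$. This happens with $h<2h_0$. Every point is congruent modulo $\sum\Z P_i$ to a point of canonical height at most $r^2(h+d^{O(1)})$. One further run, with height bound $(r^2+1)(h+d^{O(1)})$, thus returns a generating set.
\qed
\end{proof}

\section{Future directions}

We have not implemented the algorithm or tried to optimize the exponents. Three further questions remain open.

\subsection{Large constant fields}

Our running time is polynomial in $q$, whereas the $L$-function can be computed in time polynomial in $p$ and $\log q$. The main loss comes from multiplying by $n_0$ to move a point into the formal group. One could try to avoid this by treating the reduction of the point at $\xi$ as an unknown.

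\subsection{Beyond elliptic curves}

The arguments with cocycles make little use of the fact that $\Phi$ has rank two, and should extend to Jacobians of curves of fixed genus $g$. The analogue of $n_0$ is exponential in $g$, however. A further idea is thus needed to find divisors on an arbitrary surface in polynomial time.

\subsection{Large rank}

Some exponential dependence on $r$ is to be expected when listing points, since a fixed curve of rank $r$ has on the order of $h^{r/2}$ points of height at most $h$. We do not know whether generators alone can be found in time polynomial in $d$ and their heights when the rank is unbounded.

\begin{thebibliography}{99}

\bibitem{akr} Abbott, T.G., Kedlaya, K.S., Roe, D.: Bounding Picard numbers of surfaces using $p$-adic cohomology. arXiv:math/0601508

\bibitem{bbk} Balakrishnan, J.S., Bradshaw, R.W., Kedlaya, K.S.: Explicit Coleman integration for hyperelliptic curves. In: ANTS-IX, LNCS 6197, Springer (2010)

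\bibitem{berthelot:rigide} Berthelot, P.: G\'eom\'etrie rigide et cohomologie des vari\'et\'es alg\'ebriques de caract\'eristique $p$. M\'em. Soc. Math. France 23 (1986)

\bibitem{berthelot:finitude} Berthelot, P.: Finitude et puret\'e cohomologique en cohomologie rigide. Invent. Math. 128 (1997)

\bibitem{berthelot-ogus} Berthelot, P., Ogus, A.: Notes on Crystalline Cohomology. Princeton University Press (1978)

\bibitem{broumas} Broumas, A.: Effective $p$-descent. Compositio Math. 107 (1997)

\bibitem{cdv} Castryck, W., Denef, J., Vercauteren, F.: Computing zeta functions of nondegenerate curves. Int. Math. Res. Papers (2006)

\bibitem{chistov} Chistov, A.L.: Algorithm of polynomial complexity for factoring polynomials and finding the components of varieties in subexponential time. J. Soviet Math. 34 (1986)

\bibitem{coleman} Coleman, R.F.: Torsion points on curves and $p$-adic abelian integrals. Ann. of Math. 121 (1985)

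\bibitem{costa-sertoz} Costa, E., Sert\"oz, E.C.: Effective obstruction to lifting Tate classes from positive characteristic. arXiv:2003.11037

\bibitem{couveignes} Couveignes, J.-M.: Quelques calculs en th\'eorie des nombres. Thesis, Universit\'e Bordeaux I (1994)

\bibitem{elkik} Elkik, R.: Solutions d'\'equations \`a coefficients dans un anneau hens\'elien. Ann. Sci. \'Ecole Norm. Sup. 6 (1973)

\bibitem{etesse} \'Etesse, J.-Y.: Descente \'etale des $F$-isocristaux surconvergents et rationalit\'e des fonctions $L$ de sch\'emas ab\'eliens. Ann. Sci. \'Ecole Norm. Sup. 35 (2002)

\bibitem{kato-trihan} Kato, K., Trihan, F.: On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$. Invent. Math. 153 (2003)

\bibitem{kedlaya} Kedlaya, K.S.: Counting points on hyperelliptic curves using Monsky--Washnitzer cohomology. J. Ramanujan Math. Soc. 16 (2001); erratum, 18 (2003)

\bibitem{kurihara-pollack} Kurihara, M., Pollack, R.: Two $p$-adic $L$-functions and rational points on elliptic curves with supersingular reduction. In: $L$-functions and Galois Representations, Cambridge University Press (2007)

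\bibitem{lauder} Lauder, A.G.B.: Ranks of elliptic curves over function fields. LMS J. Comput. Math. 11 (2008)

\bibitem{lauder-wan} Lauder, A.G.B., Wan, D.: Counting points on varieties over finite fields of small characteristic. In: Algorithmic Number Theory, MSRI Publ. 44 (2008)

\bibitem{manin} Manin, Yu.I.: Rational points of algebraic curves over function fields. Izv. Akad. Nauk SSSR Ser. Mat. 27 (1963)

\bibitem{monsky} Monsky, P.: Formal cohomology III: Fixed point theorems. Ann. of Math. 93 (1971)

\bibitem{movasati-sertoz} Movasati, H., Sert\"oz, E.C.: On reconstructing subvarieties from their periods. Rend. Circ. Mat. Palermo 70 (2021)

\bibitem{petit} Petit, V.: Explicit computation of the modular parametrization of elliptic curves over function fields by Drinfeld modular curves. arXiv:2206.00896

\bibitem{ptv} Poonen, B., Testa, D., van Luijk, R.: Computing N\'eron--Severi groups and cycle class groups. Compositio Math. 151 (2015)

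\bibitem{qiu} Qiu, C.: The Gross--Zagier--Zhang formula over function fields. Math. Ann. 384 (2022)

\bibitem{serre} Serre, J.-P.: Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques. Publ. Math. IH\'ES 12 (1962)

\bibitem{silverman} Silverman, J.H.: The Arithmetic of Elliptic Curves. Springer (1986)

\bibitem{silverman:heights} Silverman, J.H.: Computing heights on elliptic curves. Math. Comp. 51 (1988)

\bibitem{ulmer:descent} Ulmer, D.: $p$-descent in characteristic $p$. Duke Math. J. 62 (1991)

\bibitem{ulmer:analogies} Ulmer, D.: Elliptic curves and analogies between number fields and function fields. In: Heegner Points and Rankin $L$-Series, MSRI Publ. 49 (2004)

\bibitem{ulmer:parkcity} Ulmer, D.: Park City lectures on elliptic curves over function fields. arXiv:1101.1939

\bibitem{voloch} Voloch, J.F.: Explicit $p$-descent for elliptic curves in characteristic $p$. Compositio Math. 74 (1990)

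\bibitem{wan} Wan, D.: Higher rank case of Dwork's conjecture. J. Amer. Math. Soc. 13 (2000)

\bibitem{zimmer} Zimmer, H.G.: On the difference of the Weil height and the N\'eron--Tate height. Math. Z. 147 (1976)

\end{thebibliography}
\end{document}
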